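\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf The scale of an analytic endomorphism,\\[2mm] without invariant manifolds}\vspace{4mm}
\end{center}
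\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner proved that the scale of an analytic endomorphism of a Lie group over a totally disconnected local field divides the scale of its tangent map, and characterized equality in terms of tidy subgroups and the contraction group. We give a short proof of the full theorem. One application of Banach's fixed point theorem takes the place of the stable, centre and unstable manifolds.
\end{abstract}
{\bf Classification:} primary 22E20; secondary 22D05, 22E35, 37P20\\[3mm]
{\bf Key words:} Lie group; local field; endomorphism; scale; tidy subgroup; contraction group; fixed point theorem

\section{Introduction}

Let $\alpha$ be an endomorphism of a totally disconnected, locally compact group~$G$. Each compact open subgroup $U\sub G$ has a \emph{displacement index}
\[
d(U):=[\alpha(U):\alpha(U)\cap U].
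\]
Its least value is the \emph{scale} $s(\alpha)$ of Willis (see \cite{Wil}, \cite{END}), and it is attained precisely at the subgroups which are \emph{tidy} for~$\alpha$ (see~\ref{willis}). If every identity neighbourhood contains a tidy subgroup, then $G$ is said to have \emph{small tidy subgroups} for~$\alpha$. The \emph{contraction group} of $\alpha$ is
\[
\con(\alpha):=\{x\in G\colon \alpha^n(x)\to e\mbox{ as }n\to\infty\}.
\]

Suppose now that $G$ is a Lie group over a totally disconnected local field and that $\alpha$ is analytic. The tangent map $L(\alpha)$ is an endomorphism of the additive group of the Lie algebra $L(G)$, so it has a scale of its own, which can be read off from its eigenvalues. The main result of Gl\"ockner's paper \cite[Theorem~8.13]{Glo} states that $s(\alpha)$ divides $s(L(\alpha))$, and that
\[
s(\alpha)=s(L(\alpha))
\]
is equivalent to each of three conditions: small balls in an adapted chart are tidy; $G$ has small tidy subgroups; $\con(\alpha)$ is closed. Our purpose is to give a short proof of this result (Theorem~\ref{main}).

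For automorphisms of $p$-adic Lie groups the scale was found in~\cite{pad}, and automorphisms in positive characteristic are discussed in~\cite{Lec}. The proof in~\cite{Glo} takes local stable, centre and unstable manifolds from \cite{Exp} and~\cite{Fin}, assembles them into a special chart, and studies how they interact with the group law. Divisibility is obtained by going through the steps of Willis' tidying procedure. The manifolds also yield Lie subgroup structures, which are pursued in~\cite{CLO} and which we do not recover. For general totally disconnected groups, the equivalence between small tidy subgroups and closedness of $\con(\alpha)$ is known by longer arguments \cite[Theorem~D]{BGT}; for automorphisms of metrizable groups it goes back to~\cite{BaW}.

We use none of these results. From the theory of the scale we need only Willis' characterization of tidy subgroups, on which \cite{Glo} also rests. The proof has three ingredients.
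\begin{itemize}
\item[(1)] Written as $[U:U\cap\alpha^{-1}(U)]$, the displacement index of a small ball is seen directly to equal $s(L(\alpha))$, even if $L(\alpha)$ is singular.
\item[(2)] Each element of a small ball is the product of an element with a backward orbit in the ball and one whose forward orbit tends to $e$ within the ball. Both orbits are read off from the fixed point of one explicit contraction. Eigenvalues of absolute value~$1$ need no separate treatment.
\item[(3)] Divisibility follows by comparing the growth of two sequences of indices.
\end{itemize}

Several ideas are borrowed. The final chain of implications follows~\cite{Glo}, and the factorization in~(2) is implicit there for the special chart; our contribution to~(2) is the direct proof. Finding orbits as fixed points in weighted sequence spaces is a classical method, going back to Perron and to Irwin~\cite{Irw}, and Irwin's approach also underlies~\cite{Exp}. Peng \cite[Lemma~2.5]{Pen} solves a one-sided version of our equation~(\ref{orbit}) by a contraction argument, for real Lie groups with hyperbolic $L(\alpha)$. The comparison in~(3) is in the spirit of M\"oller's limit formula for the scale~\cite{Mol}.

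Section~\ref{sec-basic} contains two lemmas on totally disconnected groups, and Section~\ref{sec-lin} treats linear maps. Balls in a Lie group are the subject of Section~\ref{sec-balls}. The factorization and the theorem are proved in Section~\ref{sec-main}.\\[2.3mm]
{\bf Conventions.} Endomorphisms are continuous, $\N_0:=\{0,1,2,\ldots\}$, and $\alpha^{-n}(U)$ denotes a preimage. Throughout, $\K$ is a totally disconnected local field of any characteristic. We write $|.|$ for its natural absolute value (the module) and for the unique extension of this to an algebraic closure~$\wb{\K}$, in which eigenvalues are taken. Lie groups are $\K$-analytic and finite-dimensional, as in~\cite{Ser}.

\section{Two lemmas on totally disconnected groups}\label{sec-basic}

In this section, $\alpha$ is an endomorphism of an arbitrary totally disconnected, locally compact group~$G$. For a compact open subgroup $U\sub G$ and $n\in\N_0$, consider the subgroups
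\[
U_{-n}:=\bigcap_{k=0}^n\alpha^{-k}(U),\qquad
U_-:=\bigcap_{k\in\N_0}\alpha^{-k}(U),\qquad
U_{--}:=\bigcup_{k\in\N_0}\alpha^{-k}(U_-).
\]
Thus $U_-$ is compact, and $x\in U_{--}$ means that $\alpha^k(x)\in U$ for all large~$k$. A \emph{regressive trajectory} for $x$ is a sequence $x=x_0,x_{-1},x_{-2},\ldots$ with $\alpha(x_{-k-1})=x_{-k}$ for all $k\in\N_0$. The elements having a regressive trajectory in $U$ form a subgroup~$U_+$. Since $\alpha$ maps $U$ onto $\alpha(U)$, and $U_{-1}$ is the preimage in $U$ of $\alpha(U)\cap U$, we have
\begin{equation}\label{preim}
d(U)=[U:U_{-1}].
\end{equation}

\begin{numba}\label{willis}
One calls $U$ \emph{tidy above} if $U=U_+U_-$. It is \emph{tidy} if, in addition, $\bigcup_{k\in\N_0}\alpha^k(U_+)$ is closed and $[\alpha^{k+1}(U_+):\alpha^k(U_+)]$ does not depend on $k\in\N_0$. We shall use this notion only through the following theorem of Willis \cite[Theorem~2 and Proposition~9]{END}:
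\[
d(U)=s(\alpha)\;\Leftrightarrow\;\mbox{$U$ is tidy}\;\Leftrightarrow\;
\mbox{$U$ is tidy above and $U_{--}$ is closed.}
\]
\end{numba}

The first lemma is a variant of \cite[Lemma~8.2\,(b)]{Glo}.

\begin{la}\label{crit}
Let $V\sub G$ be a compact open subgroup such that
\begin{equation}\label{factor}
V=V_+\,(V_-\cap\con(\alpha)).
\end{equation}
Then $V$ is tidy above. If $\con(\alpha)$ is closed, then $V$ is tidy.
\end{la}
\begin{proof}
The first assertion is clear. For the second, we show that
\[
V_{--}=V_-\con(\alpha).
\]
As the product of a compact set and a closed set is closed, \ref{willis} then applies.

The group $V_{--}$ contains both factors. Conversely, let $\alpha^n(x)\in V_-$ and write $\alpha^n(x)=yz$ with $y\in V_+$ and $z\in V_-\cap\con(\alpha)$. Then $y\in V_-$. Choose a regressive trajectory $(y_{-k})_{k\in\N_0}$ for $y$ in~$V$. The orbit of $y_{-n}$ stays in $V$ until it reaches $y\in V_-$, so $y_{-n}\in V_-$. Moreover, $y_{-n}^{-1}x\in\con(\alpha)$, because $\alpha^n(y_{-n}^{-1}x)=z$. Hence $x\in V_-\con(\alpha)$.
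\end{proof}

\begin{la}\label{divides}
If $V\sub U$ are compact open subgroups of $G$ which are both tidy above, then $d(U)$ divides $d(V)$.
\end{la}
\begin{proof}
Under the homomorphism $\alpha^n\colon U_{-n}\to U$, the preimage of $U_{-1}$ is $U_{-n-1}$. The image contains $U_+$, so it meets every left coset of $U_{-1}$ in $U=U_+U_{-1}$. Thus $[U_{-n}:U_{-n-1}]=d(U)$ by~(\ref{preim}), and hence $[U:U_{-n}]=d(U)^n$ (compare \cite[Section~3]{END}). The same holds for~$V$. As $V_{-n}\sub U_{-n}$, we find that
\[
d(U)^n=[U:U_{-n}]\quad\mbox{divides}\quad [U:V_{-n}]=[U:V]\,d(V)^n
\]
for every~$n$. Compare the exponents of each prime and let $n\to\infty$.
\end{proof}

\section{Linear endomorphisms}\label{sec-lin}

Let $A$ be a linear endomorphism of a finite-dimensional $\K$-vector space~$\cg$.

\begin{defn}\label{adapted}
An ultrametric norm $\|.\|$ on $\cg$ is \emph{weakly adapted} to $A$ if there are $\theta\in\,]0,1[$ and a decomposition $\cg=E\oplus F$ into $A$-invariant vector subspaces such that, for all $v\in E$ and $w\in F$,
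\[
\|v+w\|=\max\{\|v\|,\|w\|\},\qquad \|Av\|\leq\theta\|v\|,\qquad \|Aw\|\geq\|w\|.
\]
Then $A_F:=A|_F$ is invertible and $A_F^{-1}$ does not increase norms. For $t>0$, the ball $B_t:=\{x\in\cg\colon\|x\|<t\}$ is a compact open subgroup of $(\cg,+)$.
\end{defn}

Every norm which is adapted in the sense of \cite[Lemma~3.5]{Glo} is weakly adapted, with $E=\cg_{<1}$ and $F=\cg_{\geq1}$ in the notation used there. The next two lemmas are known (cf.\ \cite[Section~3]{Glo}); we include proofs.

\begin{la}\label{exists}
There is a norm on $\cg$ which is weakly adapted to~$A$.
\end{la}
\begin{proof}
The roots of an irreducible polynomial over $\K$ all have the same absolute value. So the primary decomposition for $A$ gives an invariant splitting $\cg=E\oplus F$ such that the eigenvalues on $E$ have absolute value at most some $\theta\in\,]0,1[$, and those on $F$ have absolute value at least~$1$.

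Let $S$ be an endomorphism of a space of dimension $m\geq1$ whose eigenvalues have absolute value at most $\rho>0$. By the Cayley--Hamilton theorem, $S^m=\sum_{j<m}c_jS^j$ with $|c_j|\leq\rho^{m-j}$. Given any ultrametric norm $\|.\|_0$, the norm
\[
\|v\|:=\max_{0\leq j<m}\rho^{-j}\|S^jv\|_0
\]
therefore satisfies $\|Sv\|\leq\rho\|v\|$. Apply this to $A|_E$ with $\rho=\theta$ and to $A_F^{-1}$ with $\rho=1$, and take the maximum of the two norms.
\end{proof}

\begin{la}\label{linear}
For a weakly adapted norm, $s(A)=[B_t:B_t\cap A^{-1}(B_t)]$ for all $t>0$.
\end{la}
\begin{proof}
We have $B_t=(B_t\cap F)+(B_t\cap E)$. The first summand lies in $(B_t)_+$ and the second in $(B_t)_-\cap\con(A)$. Also $\con(A)$ is a vector subspace, hence closed. So $B_t$ is tidy for $A$ by Lemma~\ref{crit}, and the formula follows from~\ref{willis} and~(\ref{preim}).
\end{proof}

\begin{rem}
The index in Lemma~\ref{linear} equals $[B_t\cap F:A_F^{-1}(B_t\cap F)]$. This is the module of $A_F$, namely $|\det A_F|$ (see \cite[Chapter~I, \S2]{Wei}). With $F$ as in the proof of Lemma~\ref{exists}, we recover the formula $s(A)=\prod_{|\lambda|\geq1}|\lambda|$ of~\cite{Glo}, where $\lambda$ runs through the eigenvalues of $A$ with multiplicities.
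\end{rem}

\section{Small balls and their displacement indices}\label{sec-balls}

\begin{numba}\label{setting}
From now on, $\alpha$ is an analytic endomorphism of a Lie group $G$ over~$\K$. Put $\cg:=L(G)$ and $A:=L(\alpha)$. Fix any norm on $\cg$ which is weakly adapted to~$A$, with $E$, $F$, $\theta$ and $B_t$ as in Definition~\ref{adapted}. Fix any analytic diffeomorphism $\phi$ from an open identity neighbourhood $D\sub G$ onto an open subset of $\cg$ such that $\phi(e)=0$ and $d\phi|_\cg=\id_\cg$. We write $B_t^\phi:=\phi^{-1}(B_t)$. The norm and the chart used in \cite[8.5]{Glo} are one such choice.
\end{numba}

\begin{numba}\label{choice}
For $x,y$ near $0$, set
\[
x*y:=\phi(\phi^{-1}(x)\phi^{-1}(y))\qquad\mbox{and}\qquad \beta(x):=\phi(\alpha(\phi^{-1}(x))).
\]
Around $(0,0)$, both $x*y-x-y$ and $\beta(x)*y-Ax-y$ are given by convergent power series without terms of degree less than~$2$. Such a series has arbitrarily small Lipschitz constant near the origin: all norms are equivalent, and for the maximum norm a monomial of degree $k$ is $\rho^{k-1}$-Lipschitz on the ball of radius~$\rho$. We can therefore fix $r>0$ such that $B_r\sub\phi(D)$, the sets $B_r^\phi B_r^\phi$ and $\alpha(B_r^\phi)B_r^\phi$ lie in $D$, and
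\begin{align}
\|x*y-x'*y-(x-x')\|&\leq\theta\|x-x'\|,\label{lip1}\\
\|\beta(x)*y-\beta(x')*y-A(x-x')\|&\leq\theta\|x-x'\|\label{lip2}
\end{align}
for all $x,x',y\in B_r$.
\end{numba}

That small balls are subgroups is standard. For automorphisms, the index below is computed in \cite[Lemma~5.5]{Glo}.

\begin{la}\label{balls}
For each $t\in\,]0,r]$, the set $B_t^\phi$ is a compact open subgroup of $G$ with $d(B_t^\phi)=s(A)$.
\end{la}
\begin{proof}
Let $y\in B_r$. By (\ref{lip1}) and the ultrametric inequality, $x\mapsto x*y-y$ is an isometry on $B_r$ which fixes~$0$. An isometry of a compact metric space into itself is surjective, so
\begin{equation}\label{cosets}
B_t*y=B_t+y\qquad\mbox{for all $t\in\,]0,r]$ and $y\in B_r$.}
\end{equation}
In particular, the compact open set $V:=B_t^\phi$ contains $e$ and satisfies $Vg=V$ for all $g\in V$. Thus $V$ is a subgroup.

Taking $x'=y=0$ in (\ref{lip2}), we get $\beta(x)-Ax\in B_t$ for $x\in B_t$. For such~$x$, therefore, $\beta(x)\in B_t$ if and only if $Ax\in B_t$. In other words,
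\[
\phi(V_{-1})=B_t\cap A^{-1}(B_t)=:\Lambda.
\]
Pick $\tau\in\,]0,t]$ with $B_\tau\sub\Lambda$. By (\ref{cosets}), $\phi$ takes the right cosets of $B_\tau^\phi$ in $V$ to the additive cosets of $B_\tau$ in~$B_t$. Hence
\[
d(V)=\frac{[V:B_\tau^\phi]}{[V_{-1}:B_\tau^\phi]}
=\frac{[B_t:B_\tau]}{[\Lambda:B_\tau]}=[B_t:\Lambda]=s(A),
\]
by (\ref{preim}) and Lemma~\ref{linear}.
\end{proof}

\section{Endomorphisms of Lie groups}\label{sec-main}

\subsection*{{\normalsize Factorization of balls}}

To factor $g\in B_t^\phi$ as in (\ref{factor}), we look for a two-sided sequence in $B_t^\phi$ which follows $\alpha$ except for one jump by~$g$, and which tends to $e$ in forward time. We solve forwards for its $E$-component and backwards for its $F$-component. The ultrametric inequality keeps the sequence in the ball, and an exponential weight turns the procedure into a contraction.

\begin{prop}\label{key}
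For each $t\in\,]0,r]$, the subgroup $V:=B_t^\phi$ satisfies $V=V_+\,(V_-\cap\con(\alpha))$.
\end{prop}
\begin{proof}
Let $g\in V$. Put $y_{-1}:=\phi(g)$ and $y_k:=0$ for $k\in\Z\setminus\{-1\}$, and define
\[
N_k(x):=\beta(x)*y_k-Ax\qquad(k\in\Z,\;x\in B_t).
\]
By (\ref{lip2}), $N_k$ is $\theta$-Lipschitz. As $N_k(0)=y_k\in B_t$, it maps $B_t$ into itself.

Let $P$ and $Q$ be the projections of $\cg=E\oplus F$ onto $E$ and~$F$, which commute with~$A$, and put $C:=A_F^{-1}Q$. Then $P$ and $C$ have operator norm at most~$1$, and $AP$ has operator norm at most~$\theta$. For a sequence $u=(u_k)_{k\in\Z}$ in~$B_t$, define a sequence $T(u)$ by
\[
T(u)_k:=APu_{k-1}+PN_{k-1}(u_{k-1})+Cu_{k+1}-CN_k(u_k).
\]
All four terms lie in $B_t$, so $T(u)$ is again a sequence in~$B_t$. If $v$ is a second such sequence, then
\[
\|T(u)_k-T(v)_k\|\leq\max\big\{\theta\|u_{k-1}-v_{k-1}\|,\;\theta\|u_k-v_k\|,\;\|u_{k+1}-v_{k+1}\|\big\}.
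\]
With $a:=\sqrt{\theta}<1$ and $\|u\|_a:=\sup_{k\in\Z}a^{-k}\|u_k\|\in[0,\infty]$, this gives
\begin{equation}\label{contr}
\|T(u)-T(v)\|_a\leq a\,\|u-v\|_a .
\end{equation}
The set $X$ of all sequences $u$ in $B_t$ with $\|u\|_a<\infty$ is a complete metric space, since $B_t$ is closed in~$\cg$. The sequence $T(0)$ has at most two non-zero terms, so $T(X)\sub X$ by~(\ref{contr}). Banach's theorem now provides $u\in X$ with $T(u)=u$.

Apply $P$ to $u_{k+1}=T(u)_{k+1}$, and apply $AQ$ to $u_k=T(u)_k$. We obtain
\[
Pu_{k+1}=P\big(Au_k+N_k(u_k)\big)\qquad\mbox{and}\qquad
Qu_{k+1}=Q\big(Au_k+N_k(u_k)\big).
\]
Adding these yields $u_{k+1}=\beta(u_k)*y_k$. So the elements $g_k:=\phi^{-1}(u_k)\in V$ satisfy
\begin{equation}\label{orbit}
g_0=\alpha(g_{-1})\,g\qquad\mbox{and}\qquad g_{k+1}=\alpha(g_k)\quad\mbox{for $k\neq-1$.}
\end{equation}
Since $\|u_k\|\leq a^k\|u\|_a\to0$ as $k\to+\infty$, we have $g_0\in V_-\cap\con(\alpha)$. The element $h:=\alpha(g_{-1})=g_0g^{-1}$ lies in $V$ and has the regressive trajectory $h,g_{-1},g_{-2},\ldots$ in~$V$, so $h\in V_+$. Thus $g=h^{-1}g_0$ is a product of the required form.
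\end{proof}

\subsection*{{\normalsize The main theorem}}

The following is \cite[Theorem~8.13]{Glo}, for every choice of norm and chart allowed by~\ref{setting}.

\begin{thm}\label{main}
Let $G$ be a Lie group over a totally disconnected local field and $\alpha\colon G\to G$ an analytic endomorphism. Let $B_t^\phi$ and $r$ be as in {\rm\ref{setting}} and~{\rm\ref{choice}}. Then $s(\alpha)$ divides $s(L(\alpha))$, and these statements are equivalent:
\begin{itemize}
\item[\rm(a)] $s(\alpha)=s(L(\alpha))$.
\item[\rm(b)] For some $t_0\in\,]0,r]$, all of the compact open subgroups $B_t^\phi$ with $t\in\,]0,t_0]$ are tidy for~$\alpha$.
\item[\rm(c)] $G$ has small tidy subgroups for~$\alpha$.
\item[\rm(d)] $\con(\alpha)$ is closed in~$G$.
\end{itemize}
When they hold, one can take $t_0=r$ in~{\rm(b)}.
\end{thm}
\begin{proof}
Choose a tidy subgroup $U$ and $t\in\,]0,r]$ with $B_t^\phi\sub U$. By Proposition~\ref{key}, $B_t^\phi$ is tidy above. Lemmas \ref{divides} and~\ref{balls} show that $s(\alpha)=d(U)$ divides $d(B_t^\phi)=s(L(\alpha))$.

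(a)$\Leftrightarrow$(b): For every $t\in\,]0,r]$, we have $d(B_t^\phi)=s(L(\alpha))$. By~\ref{willis}, $B_t^\phi$ is therefore tidy if and only if (a) holds. This also proves the last assertion.

(b)$\Rightarrow$(c): The $B_t^\phi$ with $t\in\,]0,t_0]$ form a basis of identity neighbourhoods.

(c)$\Rightarrow$(d): By (c), an orbit tends to $e$ if and only if it eventually stays in each tidy subgroup. So $\con(\alpha)$ is the intersection of the groups $U_{--}$ with $U$ tidy, and these are closed by~\ref{willis}.

(d)$\Rightarrow$(b): Combine Proposition~\ref{key} with Lemma~\ref{crit}.
\end{proof}

\end{document}
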